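# Condensate depletion for isotropic spin-orbit coupling: exact free energy and a larger scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact equilibrium states of three-dimensional bosons with isotropic spin-orbit coupling (SOC) and spin-independent repulsion. The thermodynamic limit is taken first, and no form of the condensate is assumed. We classify all mean-field ground states and determine the first correction to the free energy at weak coupling. For strong SOC, fluctuations select the stripe state. The depleted fraction at zero temperature is then asymptotically at least $1.048\,(\kappa\xi)^2(na^3)^{1/2}$, which exceeds the known plane-wave law by a factor of order $\kappa\xi$. At every positive temperature and every strength of SOC, we prove that the depleted density diverges in the weak-coupling limit. A further bound, valid at any coupling, shows that the condensate fraction tends to zero when $(\kappa\xi)^2(na^3)^{1/2}\to\infty$ at fixed $T/\mu>0$.

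---

Isotropic (Weyl) SOC of strength $\kappa$ places the minimum of the kinetic energy on a sphere. Cui and Zhou [1] showed that this strongly increases condensate depletion. Applying Bogoliubov theory to a plane wave, they obtained a quantum depletion $n^{ex}/n\sim\kappa\xi\,(na^3)^{1/2}$ and a logarithmically divergent thermal depletion. Here $n$ is the density, $a$ the scattering length and $\xi$ the healing length.

Their calculation leaves open whether the plane wave is the right starting point, and whether the conclusions hold for the many-body state. Later work on Weyl SOC assumes a superposition of two opposite momenta and leaves the choice among such states undecided for isotropic interaction [2], or treats the interaction at mean-field level [3]. For Rashba SOC, numerical Bogoliubov theory selects a plane wave at moderate $\kappa\xi$ [4], whereas renormalized scattering between opposite momenta favors occupying both [5]. Rigorous depletion laws in the thermodynamic limit have recently appeared for gases without SOC [6]. Here we address both questions for Weyl SOC.

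With $\hbar=k_B=1$, the Hamiltonian is

$$
H=\int\psi^\dagger h\psi+\frac U2\int :\!\rho^2\!:,\qquad h=\frac{(\boldsymbol\sigma\cdot\mathbf p-\kappa)^2}{2m},\qquad \rho=\psi^\dagger\psi. \tag{1}
$$

The box is periodic, with volume $\Omega$. We regularize the contact interaction by keeping momenta $|\mathbf k|\le k_c$ in both branches, for any fixed $k_c>\kappa$. The number of these momenta is $D\Omega$. We write $\mu=nU$, $a=mU/4\pi$ and $\xi=(2m\mu)^{-1/2}$.

An equilibrium state minimizes $\langle H\rangle-TS$ at mean density $n$. Let $\gamma$ be its one-body density matrix, and let $f$ be any limit point of its free energy per volume as $\Omega\to\infty$. Since a condensate may be fragmented or nonuniform, we define

$$
n^{ex}=\lim_{\eta\downarrow0}\ \liminf_{\Omega\to\infty}\frac1\Omega\operatorname{tr}\frac{\gamma}{1+\eta\gamma}. \tag{2}
$$

Because $\gamma/(1+\eta\gamma)\le1/\eta$, any collection of $o(\Omega)$ orbitals holds a density of at most $n-n^{ex}$. Lower bounds on $n^{ex}$ therefore apply to every form of condensate.

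The limit $a\to0$ is always taken after $\Omega\to\infty$, at fixed $m,\kappa,k_c,\mu,T$. It is a high-density limit [7], in which $na^3\to0$ at fixed $\kappa\xi$ and $T/\mu$.

**Bogoliubov free energy.** A mean-field ground state $\sqrt n\,\varphi$ satisfies $\boldsymbol\sigma\cdot\mathbf p\,\varphi=\kappa\varphi$ and $|\varphi|=1$. The following two theorems are proved in the Supplementary material.

**Theorem 1.** *Every solution of these two equations on $\mathbb R^3$ is, up to a rotation, a translation and a phase,*

$$
\varphi_\chi=\cos\chi\,e^{i\kappa z}|\!\uparrow\rangle+\sin\chi\,e^{-i\kappa z}|\!\downarrow\rangle,\qquad 0\le\chi\le\pi/4 .
$$

No periodicity is assumed. The plane wave is $\chi=0$ and the stripe is $\chi=\pi/4$.

For any field $\varphi$, put $X_\varphi=\varphi^\dagger\psi+\psi^\dagger\varphi$. For $\Delta>0$, let $\mathcal F_\Delta[\varphi]$ be the free energy of

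$$
H_\varphi=\int\psi^\dagger(h+\Delta)\psi+\frac\mu2\int:\!X_\varphi^2\!: .
$$

Let $F(\Delta,\chi)$ be the limit of $\mathcal F_\Delta[\varphi_\chi]/\Omega$, with the wave number of $\varphi_\chi$ rounded to an allowed value in a finite box. Set $F(\Delta)=\min_\chi F(\Delta,\chi)$. Values at $\Delta=0$ mean limits from above.

**Theorem 2.** *For every $\kappa\xi>0$ and $T\ge0$,*

$$
\lim_{a\to0}\Big(f-\frac{\mu n}2\Big)=F(0),\qquad
\liminf_{a\to0}n^{ex}\ge\sup_{\Delta>0}\frac{F(\Delta)-F(0)}{\Delta}. \tag{3}
$$

To evaluate $F$, introduce $\Psi=(\psi,i\sigma_y\psi^{\dagger T})$ and $\Phi=(\varphi,i\sigma_y\varphi^*)$, with Pauli matrices $\tau_j$ acting on the two halves. Time-reversal invariance of $h$ gives

$$
H_\varphi=\tfrac12\int:\!\Psi^\dagger K\Psi\!:,\qquad K=h+\Delta+W,\qquad W=\mu\Phi\Phi^\dagger .
$$

All operators are compressed to $|\mathbf k|\le k_c$. If $|\varphi|\le1$, then $0\le W\le2\mu$. Put $K_0=h+\Delta+\mu$ and $G_\omega=(K_0+i\omega\tau_z)^{-1}$. The Gaussian determinant expands as

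$$
\mathcal F_\Delta[\varphi]=\frac T2\operatorname{tr}\ln(1-e^{-K_0/T})+\frac12\operatorname{tr}\frac{W-\mu}{e^{K_0/T}-1}
-\frac T2\sum_\omega\sum_{j\ge2}\frac{\operatorname{tr}[G_\omega(\mu-W)]^j}{j}. \tag{4}
$$

Here $\omega\in2\pi T\mathbb Z$, and $T\sum_\omega$ becomes $\int d\omega/2\pi$ at $T=0$. The series converges absolutely, since

$$
|\operatorname{tr}[G_\omega(\mu-W)]^j|\le\Big(\frac{\mu}{\mu+\Delta}\Big)^{j-2}\mu^2\|G_\omega\|_{\rm HS}^2 . \tag{5}
$$

We also need bounds on occupations. For a unit vector $e$, let $\Sigma(e)=\frac12\langle\{\Psi(e),\Psi(e)^\dagger\}\rangle$ in the Gibbs state of $H_\varphi$. Expand $\Psi(e)$ in normal modes with coefficients $c_j$ and energies $E_j$. Then

$$
\Sigma(e)=\sum\frac{|c_j|^2}2\coth\frac{E_j}{2T},\qquad
\langle K^{-1}\rangle_e=\sum\frac{|c_j|^2}{E_j},\qquad
\langle\tau_zK\tau_z\rangle_e=\sum|c_j|^2E_j .
$$

From $1/x\le\coth x\le1+1/x$ and Cauchy–Schwarz,

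$$
T\langle K^{-1}\rangle_e\le\Sigma(e)\le T\langle K^{-1}\rangle_e+\tfrac12\big(\langle K^{-1}\rangle_e\langle\tau_zK\tau_z\rangle_e\big)^{1/2}. \tag{6}
$$

In particular, an orbital of kinetic energy $\epsilon$ has occupation at most $(T+\mu/2)/(\epsilon+\Delta)$. The total occupation is $\partial_\Delta\mathcal F_\Delta$, so integration gives

$$
0\le F(\Delta,\chi)-F(0,\chi)\le Cn_s(T+\mu)\sqrt{\Delta/\mu},\qquad n_s=\frac{\kappa^2}{2\pi^2\xi}, \tag{7}
$$

where $C$ depends only on $k_c/\kappa$. The scale $n_s$ counts the modes per volume in a shell of thickness $1/\xi$ around the sphere. It satisfies

$$
n_s/n=8\sqrt{2/\pi}\,\Lambda,\qquad \Lambda=(\kappa\xi)^2(na^3)^{1/2}.
$$

**Depletion and pairing across the sphere.** We now let $\kappa\xi\to\infty$ at fixed $k_c/\kappa$, $T/\mu$ and $\Delta/\mu$. Direct substitution shows that

$$
\Phi_\chi=e^{-i\chi\tau_y}\Phi_0,\qquad \Phi_0=(e^{i\kappa z}|\!\uparrow\rangle,\,-e^{-i\kappa z}|\!\downarrow\rangle). \tag{8}
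$$

Thus $W$ consists of harmonics $e^{\pm2i\kappa z}$ and the constant part

$$
\overline W=\frac\mu2\big[1+\sigma_z(\tau_z\cos2\chi+\tau_x\sin2\chi)\big].
$$

Use the coordinates $y=\xi(|\mathbf k|-\kappa)$ and $c=k_z/|\mathbf k|$. One has $\mu^2\|G_\omega\|^2_{\rm HS}/\Omega\le Cn_s(1+|\omega|/\mu)^{-3/2}$. By (5), we may therefore take the limit of (4), divided by $\Omega n_s\mu$, term by term.

A term containing a harmonic has propagators at both $\mathbf k$ and $\mathbf k+2\kappa\mathbf e_z$. The two corresponding spheres meet in a single point, so the term vanishes in the limit by dominated convergence. Terms containing the upper branch vanish too, because there $\mu G_\omega=O((\kappa\xi)^{-2})$. Both statements hold uniformly in $\chi$.

What remains is $\overline W$ on the lower branch, where $\sigma_z$ is replaced by $c$. This couples only $\mathbf k$ and $-\mathbf k$. Define

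$$
\tilde\epsilon=\mu(y^2+\tfrac12)+\Delta,\qquad E=\sqrt{\tilde\epsilon^2-\mu^2c^2/4},\qquad J=\tfrac12\mu c\cos2\chi .
$$

The two quasi-particle energies are $\sqrt{E^2+J^2}\pm J$. Hence

$$
\frac{F(\Delta,\chi)}{n_s\mu}\to\frac1{2\mu}\int_{-\infty}^\infty\! dy\int_0^1\!dc\,\Big\{T\ln\Big[2\cosh\frac{\sqrt{E^2+J^2}}T-2\cosh\frac JT\Big]-\tilde\epsilon\Big\}. \tag{9}
$$

At $T=0$ the braces equal $\sqrt{E^2+J^2}-\tilde\epsilon$. Equation (7) extends the convergence to $\Delta=0$.

Since $x\mapsto\cosh\sqrt x$ is strictly convex, the integrand increases strictly with $J^2$, as it also does at $T=0$. The unique minimum is the stripe, $J=0$. We insert (9) in (3) and let $\Delta/\mu\downarrow0$ by monotone convergence. This gives our first result.

(i) *For $a\to0$ followed by $\kappa\xi\to\infty$, the correction to the free energy is given by (9) with $J=\Delta=0$, and*

$$
\liminf\frac{n^{ex}}{n\Lambda}\ \ge\ 8\sqrt{\frac2\pi}\ \mathcal S(T/\mu),\qquad
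\mathcal S=\int_{-\infty}^\infty\! dy\int_0^1\! dc\,\Big[\frac{\tilde\epsilon}{2E}\coth\frac E{2T}-\frac12\Big]_{\Delta=0}. \tag{10}
$$

At $T=0$ the integrals are elementary. With $b=1+2y^2$, the $c$ integral in (10) is $\frac12[b\arcsin(1/b)-1]$. That in (9), including its prefactor, is $\frac18[\sqrt{b^2-1}+b^2\arcsin(1/b)-2b]$. Integrating by parts and substituting $v=\sqrt{b+1}$ yields

$$
\mathcal S(0)=\frac23\big[\sqrt2\ln(1+\sqrt2)-1\big],\qquad
\frac{F(0)}{n_s\mu}\to-\frac2{15}\big[2-\sqrt2\ln(1+\sqrt2)\big].
$$

The ground state therefore obeys

$$
\frac fn=\frac\mu2\big[1-(1.28\ldots+o(1))\Lambda\big],\qquad
\frac{n^{ex}}n\ge(1.048\ldots-o(1))\,(\kappa\xi)^2(na^3)^{1/2}. \tag{11}
$$

For the plane wave, (9) vanishes at $T=0$, so it misses the entire leading correction to the energy. A plane wave creates low-energy pairs only near its own momentum. The stripe also creates pairs of total momentum zero, which can occupy the whole sphere. This is the origin of the extra factor $\kappa\xi$.

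For orientation, the leading term of (11) is $6.7\%$ at $\kappa\xi=8$ and $na^3=10^{-6}$, where Ref. [1] reports $2.1\%$. For $T\gg\mu$ one has $\mathcal S\simeq2\pi T/\mu$, so (10) also exceeds the prefactor of the thermal logarithm in Ref. [1] by a factor of order $\kappa\xi$.

**Divergent depletion at finite temperature.** Now fix any $\kappa\xi$ and $T>0$. By (8), the operators $K$ for different $\chi$ are unitarily equivalent. The analogous fact for Rashba SOC was noted in Ref. [4]. It therefore suffices to bound $\operatorname{tr}K^{-1}$ at $\chi=0$.

For small $\mathbf q$, form a vector as follows. Its first half is the lower-branch wave at $\kappa\mathbf e_z+\mathbf q$ with $\uparrow$ amplitude $1$. Its second half is the lower-branch wave at $-\kappa\mathbf e_z+\mathbf q$ with $\downarrow$ amplitude $1$. After normalization these vectors $e_{\mathbf q}$ are orthonormal, and (8) gives $We_{\mathbf q}=0$. Thus

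$$
\langle K\rangle_{e_{\mathbf q}}=\Delta+\frac{1+O(q/\kappa)}{2m}\Big(q_z^2+\frac{q_\perp^4}{4\kappa^2}\Big).
$$

These are the soft modes found in Ref. [1]. Using (6) and $\langle K^{-1}\rangle_e\ge1/\langle K\rangle_e$, we obtain

$$
\partial_\Delta F(\Delta,\chi)\ge\frac T2\int_{q<q_*}\frac{d^3q}{(2\pi)^3}\frac1{\langle K\rangle_{e_{\mathbf q}}}-D
=(1+o(1))\frac{m\kappa T}{8\pi}\ln\frac\mu\Delta
$$

as $\Delta\to0$, for a small fixed $q_*$. The bound is independent of $\chi$. Its integral over $\Delta$ therefore also bounds $F(\Delta)-F(0)$ from below, and the supremum in (3) is infinite.

(ii) *For every $T>0$ and every $\kappa\xi>0$, the exact equilibrium states satisfy $n^{ex}\to\infty$ as $a\to0$.* Equivalently, $(n^{ex}/n)/(na^3)^{1/2}\to\infty$.

Theorem 1 is essential here. It excludes three-dimensional crystalline condensates, which need not have these soft modes.

**Complete depletion.** The same parameter $\Lambda$ controls a bound that requires no weak-coupling limit. Put $n_T=\int\frac{d^3k}{(2\pi)^3}\operatorname{tr}e^{-h/T}$.

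(iii) *For every $U>0$ and $T>0$ with $n_T>n$,*

$$
1-\frac{n^{ex}}n\le\frac{3\mu}{4T\ln(n_T/n)}. \tag{12}
$$

For $\kappa\xi\to\infty$ one has $n_T/n\simeq8\sqrt2\,\Lambda\sqrt{T/\mu}$. If also $\Lambda\to\infty$, the condensate fraction thus tends to zero at any fixed $T/\mu>0$, however small.

To prove (12), note that the ideal gas of density $n$ has a chemical potential $\mu_0<0$, because its density diverges as $\mu_0\uparrow0$. From $n\ge e^{\mu_0/T}n_T$ we get $|\mu_0|\ge T\ln(n_T/n)$. The ideal state has $\langle:\!\rho^2\!:\rangle=3n^2/2$. Using it as a trial state gives $f\le f_0+3\mu n/4$, where $f_0$ is the ideal free energy.

Let $P$ project onto the eigenvalues of $\gamma$ above $R$, so that its rank is at most $n\Omega/R$. For $0<\varepsilon<|\mu_0|$, the operator $h-\mu_0-(|\mu_0|-\varepsilon)P$ is at least $\varepsilon$. By eigenvalue interlacing, its ideal grand potential differs from that of $h-\mu_0$ by at most $C_\varepsilon n\Omega/R$. Dropping the positive interaction and using the Gibbs variational principle gives

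$$
f\ge f_0+(|\mu_0|-\varepsilon)\operatorname{tr}(P\gamma)/\Omega-C_\varepsilon n/R-o(1).
$$

Moreover, $\operatorname{tr}[\gamma-\gamma/(1+\eta\gamma)]\le\operatorname{tr}P\gamma+\eta Rn\Omega$. Taking $\Omega\to\infty$, $\eta\to0$, $R\to\infty$ and $\varepsilon\to0$ in this order proves (12).

In conclusion, strong isotropic SOC depletes a condensate by a parametrically larger amount than the plane-wave calculation predicts, and the divergent thermal depletion is a property of the many-body state. Our free energies are asymptotically exact, whereas our results on depletion are lower bounds. Result (i) uses the stated order of limits. We have not proved that the condensate density is exactly zero at fixed $a>0$ and fixed $\kappa\xi$.

## Supplementary material

We first prove Theorem 1 and then use it to prove Theorem 2. Notation introduced in each subsection is local to it.

### Classification of mean-field ground states

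The symmetric tensor used below is known from spin geometry [8]. Examining an extremum of its cubic invariant follows an idea used for hypersurfaces of constant mean and scalar curvature [9]. Our tensor does not satisfy the Codazzi equation on which those results rest.

#### (A) Reduction to one point

Identify the quaternion units with $e_j=-i\sigma_j$, and write $\varphi(\mathbf x)=q(-\kappa\mathbf x)|\!\uparrow\rangle$. Then

$$
|q|=1,\qquad \sum_je_j\partial_jq=-q,\qquad \nabla^2q=-q .
$$

Applying $\nabla^2$ repeatedly to $|q|^2=1$ gives

$$
\sum_i|\partial_iq|^2=\sum_{ij}|\partial_i\partial_jq|^2=\sum_{ijk}|\partial_i\partial_j\partial_kq|^2=1. \tag{S1}
$$

Write $\partial_jq=\sum_lA_{jl}e_lq$. The first-order equation says that $A$ is symmetric with $\operatorname{tr}A=1$, and (S1) gives $\operatorname{tr}A^2=1$. By Cayley–Hamilton, its cofactor matrix is $B=A^2-A$. Equality of mixed derivatives gives

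$$
\sum_{jk}\varepsilon_{ijk}\partial_jA_{kl}=2B_{il}. \tag{S2}
$$

The eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $A$ can be written

$$
\lambda_k=\frac{1+2\cos2\alpha_k}3,\qquad \alpha_k=\alpha+\frac{2\pi(k-1)}3,\qquad 0\le\alpha\le\frac\pi6 .
$$

Formulas in (A) with indices $1,2,3$, except those for the degenerate case, also hold after cyclic permutation. Put

$$
c=\cos3\alpha,\qquad s=\frac{4\sin3\alpha}{9\sqrt3},\qquad g_1=\lambda_2-\lambda_3=\frac2{\sqrt3}\sin2\alpha_1,\qquad b_1=\lambda_2\lambda_3=\lambda_1^2-\lambda_1 .
$$

Elementary trigonometry gives

$$
d:=\det A=-\tfrac94s^2,\qquad \lambda_kg_k=3s\cos\alpha_k,\qquad b_1=s(\cos\alpha_2-\cos\alpha_3).
$$

Also $\lambda_k^3=\lambda_k^2+d$, so $\sum\lambda_k^3=1+3d$ and $\sum\lambda_k^4=1+4d$.

By elliptic estimates, the set of solutions is compact in $C^\infty_{\rm loc}$. It is also translation invariant. Hence some solution attains, at the origin, the largest value of $\alpha$ over all solutions and points. Suppose that this value is positive.

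After a rotation and a right multiplication, $A(0)=\operatorname{diag}(\lambda_k)$ and $q(0)=1$. Write $q=q_0+\sum v_le_l$. At the origin,

$$
\nabla q_0=0,\qquad \partial_jv_l=\lambda_j\delta_{jl},\qquad \partial_j\partial_kq_0=-\lambda_j^2\delta_{jk},\qquad \partial_j\partial_kv_l=\tfrac12(\partial_jA_{kl}+\partial_kA_{jl}).
$$

Define $t_1=\partial_1A_{23}$, $w_1=\partial_2\partial_3v_1$ and $t=\frac13\sum t_k$. Equation (S2) gives $t_2-t_3=2b_1$, so

$$
t_k=t+2s\cos\alpha_k,\qquad w_k=t-s\cos\alpha_k .
$$

It also gives $\partial_jA_{jk}=\partial_kA_{jj}$. The remaining first derivatives of $A$ are therefore as follows.

* If $\alpha<\pi/6$, the eigenvalues are simple and stationary at the origin. Thus all $\partial_kA_{jj}$ vanish, and we set $u=u_k=0$.
* If $\alpha=\pi/6$, then $\lambda=(\frac23,\frac23,-\frac13)$. The two trace conditions give $\nabla A_{33}=0$. A rotation about the third axis makes $\partial_3A_{11}=\partial_3A_{22}=0$. There remains a totally symmetric traceless tensor $S_{ijk}=\partial_kA_{ij}$ with indices in $\{1,2\}$. We set $u=|S|^2$, $u_1=u_2=\sum_{jk}S_{1jk}^2=u/2$ and $u_3=0$.

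In both cases the second identity in (S1) reads $\sum\lambda_k^4+2\sum w_k^2+u=1$, or

$$
6t^2+u=6s^2. \tag{S3}
$$

#### (B) The case $\alpha<\pi/6$, $t=s$

At the origin $\lambda_1$ has a minimum and $\lambda_2$ has a maximum. Differentiating (S2) gives

$$
\partial_2^2A_{11}-\partial_1^2A_{22}=-2(\partial_2B_{31}+\partial_1B_{32})=2(\lambda_1t_1+\lambda_2t_2).
$$

Second-order perturbation theory gives $\partial_2^2\lambda_1=\partial_2^2A_{11}-2t_2^2/g_2$ and $\partial_1^2\lambda_2=\partial_1^2A_{22}+2t_1^2/g_1$. Since $t_k-\lambda_kg_k=w_k$,

$$
0\le\partial_2^2\lambda_1-\partial_1^2\lambda_2=-2\Big(\frac{t_1w_1}{g_1}+\frac{t_2w_2}{g_2}\Big).
$$

For $t=s$ and $0<\alpha<\pi/6$, the numbers $w_1,w_2,t_1,g_1$ are positive, while $t_2$ and $g_2$ are negative. The right side is negative, a contradiction.

#### (C) The remaining cases

We now use third derivatives, again with cyclic indices. Let $y_{ij}=\partial_i\partial_j^2v_i$ and $\nu=\partial_1\partial_2\partial_3q_0$. Differentiating $|q|^2=1$ gives $\nu=-\sum\lambda_kw_k=sc-t$. When $\alpha=\pi/6$, it also gives $\partial_i\partial_j\partial_kq_0=-2S_{ijk}$ for indices in $\{1,2\}$. Retaining only these components in (S1),

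$$
1\ge4u+6\nu^2+\sum_iy_{ii}^2+3\sum_{i\ne j}y_{ij}^2. \tag{S4}
$$

The first-order equation reads $\operatorname{div}v=q_0$ and $\nabla q_0+\operatorname{curl}v=-v$. Differentiate these twice, and apply $\partial_j^2$ to the first identity in (S1). This gives

$$
\sum_iy_{ij}=-\lambda_j^2,\qquad y_{23}-y_{32}=\nu+w_1,\qquad
\sum_i\lambda_iy_{ij}=-\lambda_j^4-\sum_{l\ne j}w_l^2-u_j. \tag{S5}
$$

With $z_1=(y_{23}+y_{32})/2$, the first two relations yield $y_{11}=-(\lambda_1^2+\lambda_1)/2-z_2-z_3$. Define

$$
Z_k=z_k-\frac{5\lambda_k^2+5\lambda_k-8}{70},\qquad \|Z\|^2=7\sum Z_k^2+\Big(\sum Z_k\Big)^2 .
$$

Completing the square, the last two sums in (S4) equal

$$
\|Z\|^2+\tfrac{27}{35}+\tfrac{15}7d+\tfrac32\sum(\nu+w_k)^2 .
$$

Since $\nu+w_k=s(c-\cos\alpha_k)$, inequality (S4) becomes

$$
\|Z\|^2+4u+6(sc-t)^2+\tfrac92s^2c^2\le\tfrac8{35}+\tfrac{18}7s^2. \tag{S6}
$$

For $j=1$, subtract $\lambda_1$ times the first relation in (S5) from the third. Using $g_2\lambda_2-g_3\lambda_3=3b_1$ and $g_2\lambda_2^2-g_3\lambda_3^2=2b_1$, we find

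$$
g_2Z_2-g_3Z_3=C_0-\big(d+\tfrac{12}{35}\big)\lambda_1-\tfrac5{14}b_1+w_1^2+\tfrac12g_1(\nu+w_1)-u_1, \tag{S7}
$$

where $C_0$ is common to the three cyclic equations. We sum these equations with the weights $\lambda_k-\frac13$, and then with the weights $g_k$. The required weighted sums are

| weight | $1$ | $\lambda_k$ | $b_k$ | $w_k^2$ | $g_k(\nu+w_k)$ |
|---|---|---|---|---|---|
| $\lambda_k-\frac13$ | $0$ | $\frac23$ | $-\frac{27}4s^2$ | $\frac12s^2-2tsc$ | $-\frac94s^2$ |
| $g_k$ | $0$ | $0$ | $3sc$ | $-\frac{27}2ts^2$ | $3sc$ |

Also $\sum g_ku_k=0$. We obtain

$$
X:=\sum g_k^2Z_k=\tfrac8{35}-\tfrac{23}7s^2+2tsc\qquad(\text{if }u=0),
$$

$$
Y:=\sum g_k(3\lambda_k-1)Z_k=\tfrac37sc-\tfrac{27}2ts^2 .
$$

The inner product dual to $\|Z\|^2$ is $\frac17(\sum\ell_k\ell'_k-\frac1{10}\sum\ell_k\sum\ell_k')$. In it, the functionals $X$ and $Y$ are orthogonal, with squared norms $8/35$ and $2/7$. Therefore

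$$
\|Z\|^2\ge\tfrac{35}8X^2+\tfrac72Y^2 .
$$

Suppose $\alpha<\pi/6$. By (S3) and (B), $t=-s$. Dividing (S6) by $s^2$ after cancelling $8/35$ gives

$$
8c+\tfrac{21}2c^2+\tfrac{35}8s^2\big(\tfrac{23}7+2c\big)^2+\tfrac72\big(\tfrac37c+\tfrac{27}2s^2\big)^2\le\tfrac{22}7 .
$$

For $c\ge1/3$, the first two terms total at least $23/6$. For $0\le c\le1/3$, we have $s^2=16(1-c^2)/243>1/18$, and the last two terms total more than $4$. Both contradict the inequality.

Suppose $\alpha=\pi/6$. Then $c=0$, $s^2=16/243$ and $Y=-8t/9$. Equation (S6) implies $8t^2+4u<2/5$. Equation (S3) implies $8t^2+4u\ge8s^2>1/2$, again a contradiction.

Hence $\alpha=0$ everywhere, for every solution. Normalize at an arbitrary point as in (A). Then $\sum\lambda_k^4=1$, so (S1) forces all $\partial_j\partial_kv_l$ to vanish. Together with $B=0$ in (S2), this gives $\nabla A=0$. Thus $A=\hat k\hat k^T$ for a fixed unit vector $\hat k$, and

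$$
\varphi(\mathbf x)=\exp[i\kappa(\hat k\cdot\mathbf x)(\hat k\cdot\boldsymbol\sigma)]\,\varphi(0).
$$

This proves Theorem 1. ∎

### Free energy and depletion of the many-body state

Constants in this subsection are independent of $n$ and $\Omega$. The limit $a\to0$ means $n\to\infty$ with $U=\mu/n$.

#### (A) Upper bound

Take the Gibbs state of $H_{\varphi_\chi}$ with $\Delta>0$. By (6) and Wick's theorem, its local moments are bounded independently of $n$ and $\Omega$. Displace it by $\sqrt{n_c}\,\varphi_\chi$, where $n_c=n-O_\Delta(1)$ makes the mean density equal to $n$.

The entropy is unchanged. The added kinetic energy per volume vanishes as $\Omega\to\infty$. Since odd moments vanish, the interaction energy minus $\mu n\Omega/2$ is

$$
\frac U2\int\langle:\!(n_c-n+\sqrt{n_c}X_{\varphi_\chi}+\rho)^2\!:\rangle=\frac\mu2\int\langle:\!X_{\varphi_\chi}^2\!:\rangle+O_\Delta(\Omega/n).
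$$

The term $\Delta\int\rho$ in $H_{\varphi_\chi}$ is positive. Minimizing over $\chi$ and letting $\Delta\downarrow0$ therefore gives

$$
\limsup_{a\to0}(f-\mu n/2)\le F(0). \tag{S8}
$$

#### (B) Decomposition by a weak measurement

For the lower bound we extract a classical field from the equilibrium state. Related ideas are coherent-state de Finetti measures, de Finetti theorems based on measurement, and stochastic localization [10].

Fix $0<\eta<1/2$. Mix $\psi$ with a vacuum field $\psi_v$ to form

$$
b=\sqrt{1-\eta}\,\psi+\sqrt\eta\,\psi_v,\qquad b'=\sqrt\eta\,\psi-\sqrt{1-\eta}\,\psi_v .
$$

Measure $b'$ in the coherent-state basis. Denote the outcome by $\zeta$ and the average over outcomes by $\mathbb E$. Write the conditional mean of $b$ as $\sqrt{n'}\varphi_\zeta$, with $n'=(1-\eta)n$. Let $\langle\cdot\rangle_\zeta$ be the conditional state displaced to mean zero, and $S_\zeta$ its entropy. We use four facts.

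1. Normal-ordered moments of $b$ of order $2j$ are $(1-\eta)^j$ times those of $\psi$.

2. We have $\mathbb E\int\langle\rho\rangle_\zeta\le\operatorname{tr}\gamma/(1+\eta\gamma)$. Indeed, for an eigenmode of $\gamma$ with occupation $N$, subtracting $r\zeta$ from $b$ leaves the mean occupation
$$(1-\eta)N-2r\sqrt{\eta(1-\eta)}\,N+r^2(1+\eta N).$$
Its minimum over $r$ is $(1-\eta)N/(1+\eta N)$. Subtracting the conditional mean does at least as well.

3. The quantity $M=\langle\rho(\mathbf x)^2\rangle_\zeta$ satisfies $\mathbb EM\le C_\eta$. To see this, take $r^2=(1-\eta)/\eta$, so that $b-rb'=\psi_v/\sqrt\eta$. The outcome $\zeta$ reproduces the antinormally ordered moments of $b'$. The averaged normal-ordered characteristic function of $b-r\zeta$, at a test function $g$, is thus
$$\exp[-\tfrac12(\eta^{-1}-1+r^2)\|g\|^2]=\exp(-r^2\|g\|^2).$$
This describes a thermal state with $r^2$ particles per mode, whose local fourth moments are bounded. By Cauchy–Schwarz, subtracting the remaining conditional mean preserves such a bound.

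4. The entropy obeys
$$TS\le T\,\mathbb ES_\zeta+\sqrt\eta\operatorname{tr}h\gamma+C\eta^{1/4}\Omega+o(\Omega).$$
Measurement cannot increase the mutual information between $b$ and $b'$, so $S=S(bb')\le\mathbb ES_\zeta+S(b')$. The field $b'$ has density matrix $\eta\gamma$. The Gibbs principle for $(h+\varepsilon)/\sqrt\eta$ gives
$$TS(b')\le\sqrt\eta\operatorname{tr}(h+\varepsilon)\gamma-T\operatorname{tr}\ln\big(1-e^{-(h+\varepsilon)/T\sqrt\eta}\big).$$
Let $\Omega\to\infty$ and then $\varepsilon\to0$. The radial integral in the last term converges and is $O(\eta^{1/4})$.

Put $\delta=|\varphi_\zeta|^2-1$ and $X=X_{\varphi_\zeta}$. By fact 1, the interaction energy minus $\mu n\Omega/2$ equals

$$
\frac{U}{2(1-\eta)^2}\,\mathbb E\int\langle:\!(n'\delta+\sqrt{n'}X+\rho)^2\!:\rangle_\zeta .
$$

We have $\langle X\rangle_\zeta=0$, $\langle:\!\rho^2\!:\rangle_\zeta\ge0$, $\langle\rho\rangle_\zeta\le M^{1/2}$ and $|\langle:\!X\rho\!:\rangle_\zeta|\le2(1+|\delta|^{1/2})M^{3/4}$. By Young's inequality, the integrand is at least

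$$
\tfrac12n'^2\delta^2+n'\langle:\!X^2\!:\rangle_\zeta-C(M+\sqrt n\,M^{3/4}).
$$

Define

$$
\mathcal E[\varphi]=\int\big[\,|(\boldsymbol\sigma\cdot\mathbf p-\kappa)\varphi|^2+(|\varphi|^2-1)^2\big].
$$

Let a superscript $\eta$ denote the replacements $h\to h/(1+\sqrt\eta)$ and $\mu\to\mu/(1-\eta)$. Facts 1–4 and the Gibbs principle for $H^\eta_{\varphi_\zeta}$ give, for some $c_0>0$,

$$
f-\frac{\mu n}2+\frac\Delta\Omega\operatorname{tr}\frac\gamma{1+\eta\gamma}
\ge\frac1\Omega\inf_\varphi\big\{c_0n\,\mathcal E[\varphi]+\mathcal F^\eta_\Delta[\varphi]\big\}-C\eta^{1/4}-\frac{C_\eta}{\sqrt n}-o(1). \tag{S9}
$$

#### (C) Reduction to two waves

Fix $\eta$ and $\Delta$. We show that the infimum in (S9), divided by $\Omega$, is asymptotically at least $F^\eta(\Delta)$.

Put $\tilde\varphi=\varphi/\max(1,|\varphi|)$. Pointwise, $X_\varphi^2\ge X_{\tilde\varphi}^2$ and $:\!X_\varphi^2\!:\,=X_\varphi^2-D|\varphi|^2$. Hence

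$$
\mathcal F_\Delta^\eta[\varphi]\ge\mathcal F_\Delta^\eta[\tilde\varphi]-C\sqrt{\Omega\,\mathcal E[\varphi]} .
$$

Equations (4) and (5) give $|\mathcal F^\eta_\Delta[\tilde\varphi]|\le C_\Delta\Omega$. We need therefore consider only fields with $\mathcal E[\varphi]\le C'_\Delta\Omega/n$, and for these we may replace $\varphi$ by $\tilde\varphi$ in $\mathcal F^\eta_\Delta$.

The functional is approximately local. Given $\varepsilon>0$, truncate $j$ and $\omega$ in (4), using (5). Then convolve each Fourier multiplier $G_\omega$, including its cutoff, with a narrow probability density whose Fourier transform has compact support. This does not increase its operator norm, gives it a kernel of finite range, and changes its Hilbert–Schmidt norm per volume arbitrarily little. Each trace in the series contains at least two such factors. Thus, for large $\Omega$ and uniformly in $|\tilde\varphi|\le1$,

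$$
\Big|\mathcal F^\eta_\Delta[\tilde\varphi]-\int d^3x\ \ell\big(\tilde\varphi(\mathbf x+\cdot)\big)\Big|\le\varepsilon\Omega .
$$

Here $\ell$ is bounded, depends only on the field in a fixed ball, and is Lipschitz in $L^2$ of that ball.

For a state of Theorem 1, the integrand is periodic, with mean at least $F^\eta(\Delta)-\varepsilon$. This holds for every orientation, because the cutoff is spherical. Replace $\ell$ by its average over translations within a large ball, which leaves the integral unchanged. Then $\ell\ge F^\eta(\Delta)-2\varepsilon$ on all states of Theorem 1.

There exist $R,\delta_0>0$ such that $\ell(\tilde\varphi)\ge F^\eta(\Delta)-3\varepsilon$ whenever the part of $\mathcal E[\varphi]$ in the ball of radius $R$ is below $\delta_0$. Otherwise there would be counterexamples with $R\to\infty$ and $\delta_0\to0$. By ellipticity they are bounded in $H^1_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to a solution on $\mathbb R^3$ with $|\varphi|=1$. Theorem 1 and the continuity of $\ell$ then give a contradiction.

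By Markov's inequality, the centers $\mathbf x$ that fail this condition occupy a fraction $O(R^3/(\delta_0n))$ of the box. Since $\ell$ is bounded, taking $\Omega\to\infty$, $n\to\infty$ and $\varepsilon\to0$ proves the claim.

It remains to remove $\eta$. For each $\Delta\ge0$, $F$ is a finite concave function of the positive coefficients of $h$ and $:\!X^2\!:$. It is therefore continuous in them, and $F^\eta(\Delta)\to F(\Delta)$.

For the free energy, use $\operatorname{tr}\gamma/(1+\eta\gamma)\le2D\Omega/\eta$ in (S9), and send $\Delta\to0$ before $\eta\to0$. This gives the lower bound matching (S8).

For the depletion, keep $\Delta$ fixed. The trace in (2) increases as $\eta\downarrow0$, so (S8) and (S9) yield

$$
F(0)+\Delta\liminf_{a\to0}n^{ex}\ge F^\eta(\Delta)-C\eta^{1/4}.
$$

Letting $\eta\to0$ completes the proof of Theorem 2. ∎
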